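# Fisher information and convergence to arbitrary stable laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stable laws on $\mathbf R^d$ for which finiteness of the relative Fisher information of normalized i.i.d. sums forces its convergence to zero. They include every stable law on the line and every non-extremal law in any dimension, but not every stable law in the plane.

## 1. Introduction

Consider independent copies $X_1,X_2,\dots$ of a random vector in $\mathbf R^d$ and the normalized sums
$$Z_n=\frac{X_1+\dots+X_n}{b_n}-a_n\qquad(a_n\in\mathbf R^d,\ b_n>0).$$
Suppose that $Z_n\Rightarrow Z$ weakly. We always assume that $Z$ is not concentrated on a hyperplane. Then $Z$ is stable of some index $0<\alpha\le2$ and has a smooth density $\psi$. Put $\Omega=\{\psi>0\}$, and let $\rho=\nabla\psi/\psi$ be the score, with $|\rho|=\infty$ outside $\Omega$. If $Y$ has a density $p\in W^{1,1}_{\rm loc}(\mathbf R^d)$, set
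$$I(Y\|Z)=\int_{\{p>0\}}\Big|\frac{\nabla p}{p}-\rho\Big|^2p\,dx,\qquad I_s(Y)=\int_{\{p>0\}}\Big|\frac{\nabla p}{p}\Big|^sp\,dx,\qquad I(Y)=I_2(Y).$$
For all other $Y$ these quantities are infinite.

For $d=1$ and normal $Z$, Johnson and Barron [10] proved that $I(Z_n\|Z)\to0$ once this distance is finite for one $n$. Bobkov, Chistyakov and Götze [5] extended this to the non-extremal stable laws on the line, using that $\rho$ is then bounded for $\alpha<2$. For the extremal (totally skewed) laws, $\rho$ grows like a power, grows exponentially, or blows up at the end of the support. Our first result covers these laws, as well as higher dimensions.

**Theorem 1.1.** *Let $Z_n\Rightarrow Z$, where $Z$ has an arbitrary stable law on the line, or a non-extremal stable law on $\mathbf R^d$. Then $I(Z_n\|Z)\to0$ if and only if*
$$I(Z_n\|Z)<\infty\ \text{ for some } n,\qquad\text{and}\qquad \mathbf P\{Z_n\in\overline\Omega\}=1\ \text{ for all large } n.\tag{1.1}$$

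The second requirement is empty unless $Z$ is extremal and $\alpha<1$. In that case it cannot be dropped, since an arbitrarily small change of $a_n$ may move mass outside $\overline\Omega$.

For $\alpha<2$, the Lévy measure of $Z$ has the form
$$\nu(dy)=t^{-1-\alpha}\,dt\,\sigma(d\theta),\qquad y=t\theta,\quad t>0,\quad|\theta|=1,\tag{1.2}$$
with a finite spectral measure $\sigma$. Let $K$ be the closed convex cone generated by the support of $\sigma$, and let $K^\circ=\{u: u\cdot y\le0\text{ for all }y\in K\}$. The skewness of the projection $u\cdot Z$ is measured by
$$\tau(u)=\int(u\cdot\theta)_+^\alpha\,d\sigma\Big/\int|u\cdot\theta|^\alpha\,d\sigma,\qquad|u|=1,$$
which vanishes exactly when $u\in K^\circ$.

**Definition 1.2.** The law of $Z$ is *non-extremal* if it is normal or if $K=\mathbf R^d$. For $\alpha<2$, its *flatness* is
$$\gamma=\limsup_{\varepsilon\to0}\frac{\log W(\varepsilon)}{\log(1/\varepsilon)},\qquad W(\varepsilon)=\max\Big\{\log\frac e{\tau(u)}:\ |u|=1,\ \operatorname{dist}(u,K^\circ)\ge\varepsilon\Big\}.$$

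The function $W$ is finite and non-increasing on $(0,1]$. It is bounded if $d=1$ or $K=\mathbf R^d$, and then $\gamma=0$. If $\sigma$ has density $\exp(-\varphi^{-g})$ on the arc $0<\varphi<\pi/2$ of the unit circle, then $\gamma=g$.

One might expect Theorem 1.1 to hold for all stable laws on $\mathbf R^d$. This is false, and our main result gives its exact range. Put
$$\gamma_\alpha=\frac{\alpha^2}{(1+\alpha)\min\{1,\,2-\alpha\}}.\tag{1.3}$$

**Theorem 1.3.** *For a stable law of index $0<\alpha<2$ on $\mathbf R^d$, the following properties are equivalent.*

(a) *Whenever $Z_n\Rightarrow Z$ and (1.1) holds, $I(Z_n\|Z)\to0$.*

(b) *There are $\lambda<\alpha$ and $C$ such that $I(Z+x\|Z)\le C(1+|x|)^\lambda$ for all $x\in K$.*

*For $1\le\alpha<2$, they hold if and only if $\gamma<\gamma_\alpha$. For $\alpha<1$, they hold if $\gamma<\gamma_\alpha$, fail for some law in the plane with $\gamma=\gamma_\alpha$, and fail for every law with $\gamma\ge\alpha/2$.*

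*When they fail, there are sums $Z_n\Rightarrow Z$ with $I(Z_n\|Z)<\infty$ for all $n$ and $\limsup I(Z_n\|Z)=\infty$.*

For $\alpha<1$ and $\gamma_\alpha\le\gamma<\alpha/2$, the question is decided by (b), which we do not translate into a condition on $\sigma$.

The Fisher information itself converges with no restriction on the limit law. Let $f$ be the characteristic function of $X_1$.

**Theorem 1.4.** *Let $Z_n\Rightarrow Z$, $0<\alpha\le2$. Then $I(Z_n)<\infty$ for some $n$ if and only if*
$$|f(t)|=O(|t|^{-\varepsilon})\quad(|t|\to\infty)\qquad\text{for some }\varepsilon>0.\tag{1.4}$$
*In that case $I_s(Z_n)\to I_s(Z)<\infty$ for all $s\ge1$. Moreover, $I(Z_n\|Z)\to0$ is then equivalent to $\mathbf E|\rho(Z_n)|^2\to I(Z)$.*

Condition (1.1) can also be made explicit. The next statement extends Corollary 1.3 of [5] to $\alpha\le1$, to extremal laws and to all dimensions.

**Corollary 1.5.** *Let $Z_n\Rightarrow Z$, where $\alpha<2$ and $Z$ satisfies* (b), *as it does when $d=1$. Then $I(Z_n\|Z)\to0$ if and only if (1.4) holds and*
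$$\begin{aligned}&\mathbf E\operatorname{dist}(X_1,K)^{2/(\alpha-1)}<\infty&&(1<\alpha<2),\\ &\mathbf E\,e^{c\operatorname{dist}(X_1,K)}<\infty\ \text{ for some }c>0&&(\alpha=1),\\ &\mathbf P\{Z_n\in\overline\Omega\}=1\ \text{ for all large }n&&(\alpha<1).\end{aligned}\tag{1.5}$$

Convergence in relative entropy to non-extremal laws on the line was proved in [3]. Toscani [12] obtained entropic rates for symmetric limits by means of a fractional Fisher information, which is a different functional. Chen, Chen, Wang and Xu [6] recently extended that approach to $\mathbf R^d$. They also bound $I(Z_n)$, assuming $1<\alpha<2$, a spectral density bounded above and below, and summands in a domain of strong normal attraction.

Sections 2 and 3 prove Theorem 1.4. As in [4, 5], Fisher information is controlled through the total variation of densities, but an interpolation inequality replaces the binomial decomposition of [5]. Sections 4 and 5 estimate $\rho$ and $\psi$ for an arbitrary spectral measure. Section 6 extracts moment information from the finiteness of $I(Y\|Z)$. Sections 7 and 8 establish convergence for $\alpha\ge1$ and $\alpha<1$. Section 9 constructs the counterexamples and completes the proofs.

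## 2. Fisher information and total variation

We write $\langle x\rangle=2+|x|$ and $Q_z=z+[0,1]^d$ for $z\in\mathbf Z^d$. Balls $B(x,r)$ are closed. The positive constants $c,C$ may depend on the laws involved and on fixed parameters, and may change from line to line.

The following bound adapts to $\mathbf R^d$ a one-dimensional result of Bobkov [2]. The reduction to uniform distributions comes from [4].

**Proposition 2.1.** *Let $k\ge2$, and let $Y_0,\dots,Y_k,Y'$ be independent. If each $Y_j$ has a $C^1$ density $q_j$ with $\int|\nabla q_j|\le A$, then $S=Y_0+\dots+Y_k+Y'$ satisfies $I_k(S)^{1/k}\le edA$.*

*Proof.* Fix a coordinate vector $v$, and let $(Y_j,T_j)$ be uniform under the graph of $q_j$. Consider the component of $\{y\in Y_j+\mathbf Rv: q_j(y)>T_j\}$ containing $Y_j$, and call its length $\ell_j$. Given this segment, $Y_j$ is uniform on it. Banach's indicatrix formula gives $\mathbf E\ell_j^{-1}\le A/2$.

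Given all the segments and $Y'$, the vector $S$ lies on a line. Up to a shift, its density $w$ there is the convolution of the uniform densities on $[0,\ell_j]$. This function is symmetric and equals $t^k/(k!\prod\ell_j)$ for small $t>0$. By the Brunn–Minkowski inequality, $w^{1/k}$ is concave on its support. Hence
$$I_k(w)=k^k\int|(w^{1/k})'|^k\,dt\le e^k\sum\ell_j\Big/\prod\ell_j,$$
and $\mathbf EI_k(w)\le(k+1)(eA/2)^k\le(eA)^k$. Integration by parts and two applications of Hölder's inequality give $|\mathbf E\,\partial_v\phi(S)|\le eA\|\phi(S)\|_{k/(k-1)}$ for test functions $\phi$. By duality, each coordinate of the score of $S$ exists and has $L^k$ norm at most $eA$. ∎

**Proposition 2.2.** *Given $0\le\lambda<\delta$, there are $k$ and $\eta\in(0,1)$ with the following property. If a density $p$ satisfies $\|p\|_{C^k}\le M$ and $\int|x|^\delta p\le M$, then*
$$\sum_z\langle z\rangle^\lambda\sup_{Q_z}\,(p+|\nabla p|)^{1-\eta}\le C(M).$$
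*In particular, $\int|\nabla p|\le C(M)$.*

*Proof.* Let $m_z=\int_{Q_z}p$ and $x\in Q_z$. On a subcube of side $r$ containing $x$, compare $p$ with its Taylor polynomial of degree $k-1$ at $x$. Equivalence of norms on polynomials gives
$$p(x)+|\nabla p(x)|\le C(r^{-d-1}m_z+r^{k-1}).$$
Optimizing over $0<r\le1$ yields the bound $Cm_z^{(k-1)/(k+d)}$. Finally,
$$\sum\langle z\rangle^\lambda m_z^b\le\Big(\sum\langle z\rangle^\delta m_z\Big)^b\Big(\sum\langle z\rangle^{-(\delta b-\lambda)/(1-b)}\Big)^{1-b},$$
which is bounded if $b<1$ is close enough to $1$. ∎

## 3. Local limit theorems. Proof of Theorem 1.4

We use the following classical consequences of $Z_n\Rightarrow Z$, obtained by applying [9] to the coordinates. The sequence $b_n$ is regularly varying of index $1/\alpha$. For $\delta<\alpha$, the moments $\mathbf E|Z_n|^\delta$ are bounded. If $\alpha<2$, then $n\mathbf E\min\{1,|X_1|^2/b_n^2\}$ is bounded.

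**Proposition 3.1.** *Assume (1.4) and fix $k$. For large $n$, $Z_n$ has a density $p_n\in C^k$, and $\|p_n-\psi\|_{C^k}\to0$.*

*Proof.* Choose $m_0$ so that, for $m\ge m_0$, we have $b_{m+1}\le2b_m$ and $|f(t/b_m)|^m\le e^{-c}$ on $1\le|t|\le2$. If $1\le|t|\le b_n/b_{m_0}$, there is $m\in[m_0,n]$ with $1\le|t|b_m/b_n\le2$. Regular variation gives $|t|\le C(n/m)^{2/\alpha}$, so
$$|f(t/b_n)|^n\le e^{-cn/m}\le e^{-c|t|^{\alpha/2}}.$$
By (1.4), $\sup_{|t|\ge1/b_{m_0}}|f(t)|<1$, and the integral of $|t|^k|f(t/b_n)|^n$ over $|t|>b_n/b_{m_0}$ is $O(b_n^{k+d}e^{-cn})$. Now apply Fourier inversion and dominated convergence. ∎

*Proof of Theorem 1.4.* Integration by parts gives $|f(t/b_n)|^n\le\sqrt{I(Z_n)}/|t|$, so finiteness of $I(Z_n)$ implies (1.4).

Assume (1.4). By Propositions 2.2 and 3.1, $\int|\nabla p_n|\le C$ for large $n$. Apply Proposition 2.1 to $k+1$ blocks of $m=\lfloor n/(k+1)\rfloor$ summands. Since $b_n/b_m\to(k+1)^{1/\alpha}$, we obtain, with Fatou's lemma,
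$$I_k(Z)^{1/k}\le\limsup_n I_k(Z_n)^{1/k}\le Ck^{1/\alpha}\qquad(k\ge2).\tag{3.1}$$
On each compact set $\Omega_j=\{\psi\ge1/j\}$, the scores $\nabla p_n/p_n$ converge uniformly to $\rho$. The contribution of the complement to $I_s(Z_n)$ is at most $I_{2s}(Z_n)^{1/2}\mathbf P\{Z_n\notin\Omega_j\}^{1/2}$. This tends to zero as $n\to\infty$ and then $j\to\infty$. Hence $I_s(Z_n)\to I_s(Z)$. It also follows that each of the relations $I(Z_n\|Z)\to0$ and $\mathbf E|\rho(Z_n)|^2\to I(Z)$ is equivalent to
$$\lim_{j\to\infty}\limsup_{n\to\infty}\mathbf E\,|\rho(Z_n)|^2\,1_{\{Z_n\notin\Omega_j\}}=0.\tag{3.2}$$
This completes the proof. ∎

The normal case of Theorem 1.1 follows. Let $\rho(x)=-\Sigma^{-1}x$, and let $Y=Z_{n_0}$ have density $p$ with $I(Y\|Z)<\infty$. Integrate $\nabla p-\rho p$ against $\chi(x/R)^2x$, where $\chi$ is a smooth cutoff. Then $m_R=\mathbf E\chi(Y/R)^2|Y|^2$ satisfies $cm_R\le C+\sqrt{m_RI(Y\|Z)}$. Thus $\mathbf E|X_1|^2$ and $I(Y)$ are finite. By the central limit theorem and convergence of types, the second moments of $Z_n$ converge to those of $Z$, and Theorem 1.4 applies.

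## 4. The score of a stable law

From now on $\alpha<2$. Our assertions are invariant under translations of $Z$, so we assume
$$\log\mathbf Ee^{it\cdot Z}=\int\big(e^{it\cdot y}-1-it\cdot y\,1_{\{|y|\le1\}}\big)\,\nu(dy).$$
Put $\mu=\int\theta\,d\sigma$ and $L(r)=\int_r^1t^{-\alpha}dt$. Note that
$$L(ar)=L(r)+L(a)r^{1-\alpha}\qquad(a,r>0).\tag{4.1}$$
By non-degeneracy, there is $\omega>0$ with $u\cdot\mu\le-\omega|u|$ on $K^\circ$. Thus $B(\mu,\omega)\subset K$.

For $0<r\le1$, the Lévy–Itô decomposition gives
$$Z=M_r+J_r-L(r)\mu,\qquad\mathbf Ee^{u\cdot M_r/r}\le\exp(Cr^{-\alpha})\quad(|u|\le1).\tag{4.2}$$
Here $J_r\in K$ is the sum of the jumps longer than $r$, and $M_r$ is the independent compensated sum of the others.

Define $V=2+\log(\max\psi/\psi)$, so that $V\ge2$ and $\rho=-\nabla V$. The next bound is an analogue of Hamilton's gradient estimate for the heat equation [7].

**Proposition 4.1.** *On $\Omega$, we have $|\rho|\le CV^{1/\alpha}$.*

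*Proof.* Write $\psi=q*q$, where $q$ is the density of a rescaled and shifted copy of $Z$. By Hölder's inequality and (3.1), applied with $X_1=Z$,
$$|\nabla\psi(x)|\le\big(I_k(q)\max q\big)^{1/k}\psi(x)^{1-1/k}\le Ck^{1/\alpha}e^{V(x)/k}\psi(x).$$
Take $k=\lceil V(x)\rceil$. ∎

Integrating along segments, we get for $x\in\Omega$
$$|V(y)-V(x)|\le C|y-x|V(x)^{1/\alpha}\qquad\text{if }|y-x|\le cV(x)^{1-1/\alpha}.\tag{4.3}$$
In particular, $\Omega=\mathbf R^d$ when $\alpha\ge1$. For all $\alpha$,
$$\mathbf P\{|Z-x|\le\delta\}\ge c\,\delta^d\psi(x)\qquad\text{if }\delta\le cV(x)^{-1/\alpha}.\tag{4.4}$$

Introduce the compact convex set $U=\{u\in K^\circ: u\cdot\mu\ge-1\}$ and the function
$$D(x)=\max_{u\in U}u\cdot x=\min\{t\ge0: x+t\mu\in K\}.$$
It is sublinear, Lipschitz and comparable to $\operatorname{dist}(x,K)$. Define $\Phi(x)=r^{-\alpha}$, where $L(r)=D(x)$. Explicitly,
$$\Phi=(1+(\alpha-1)D)^{\alpha/(\alpha-1)}\quad(\alpha\ne1),\qquad\Phi=e^D\quad(\alpha=1),$$
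with $\Phi=\infty$ if $\alpha<1$ and $D\ge L(0)=1/(1-\alpha)$.

**Proposition 4.2.** *For $u\in U$, $0<r\le1$ and all $x$,*
$$(u\cdot x-L(r))\,\psi(x)\le\int_{|y|\le r}u\cdot y\,\big(\psi(x-y)-\psi(x)\big)\,\nu(dy).\tag{4.5}$$
*If $\alpha\ge1$, then $\Phi\le CV$.*

*Proof.* The standard identity
$$\mathbf E\,M_r\phi(Z)=\int_{|y|\le r}y\,\mathbf E\big(\phi(Z+y)-\phi(Z)\big)\,\nu(dy)$$
holds for $\phi(x)=e^{it\cdot x}$ by differentiating the characteristic function of $M_r$. It therefore holds for test functions. Since $u\cdot Z-L(r)\le u\cdot M_r$, we get (4.5).

For $r=cV(x)^{-1/\alpha}$, (4.3) bounds the right side of (4.5) by $Cr^{1-\alpha}\psi(x)$. If $\alpha\ge1$, then $L(0)=\infty$, and (4.1) gives $D(x)\le L(r)+Cr^{1-\alpha}=L(ar)$ with a constant $a>0$. Thus $\Phi(x)\le(ar)^{-\alpha}$. ∎

## 5. Stable densities and the spectral measure

We bound $\psi$ from below by reaching a point with finitely many jumps, a familiar device (cf. [13]). The directions are supplied by a net argument of the kind that relates random convex hulls to halfspace depth (cf. [8]).

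**Lemma 5.1.** *There is $R_0$ such that, whenever $0<\varepsilon\le1$ and $B(x,\varepsilon|x|)\subset K$,*
$$\mathbf P\{|Z-x|\le R_0\}\ge\exp\{-C(W(\varepsilon/2)+\log\langle x\rangle)\}.$$

*Proof.* We may assume $x\ne0$. Put $v=x/|x|$. If $|u|=1$ and $u\cdot v\ge0$, then $v+\varepsilon u\in K$, so
$$\operatorname{dist}(u,K^\circ)=\max\{u\cdot y: y\in K,\ |y|\le1\}\ge\varepsilon/2.$$
Let $\theta_1,\theta_2,\dots$ be independent with law proportional to $\sigma$. For every $u$ in this hemisphere, the definition of $W$ gives $\mathbf P\{u\cdot\theta_1\ge2m\}\ge m$, where $m=e^{-CW(\varepsilon/2)}$.

Take an $m$-net of the hemisphere with at most $(3/m)^d$ points, and let $N=\lceil Cm^{-2}\rceil$. With probability at least $1/2$, we have $\max_{i\le N}u\cdot\theta_i\ge m$ on the whole hemisphere. By separation, $mv$ then belongs to the convex hull of $0,\theta_1,\dots,\theta_N$. Carathéodory's theorem and a union bound show that, with probability at least $\frac12N^{-d-1}$,
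$$x=t_1\theta_1+\dots+t_{d+1}\theta_{d+1}\qquad\text{for some }0\le t_i\le|x|/m.$$
Require $J_1$ to consist of $d+1$ jumps with such directions and with lengths in $[t_i+1,t_i+2]$. This gives
$$\mathbf P\{|J_1-x|\le2d+2\}\ge cN^{-d-1}(2+|x|/m)^{-(1+\alpha)(d+1)}.$$
It remains to add the independent vector $M_1$. ∎

The description of $\Omega$ in the next statement is known (cf. [1]). We need the quantitative bounds.

**Proposition 5.2.** *We have $\Omega=\{\Phi<\infty\}$. If $0<\varepsilon\le1$ and $B(x,\varepsilon|x|)\subset K$, then*
$$V(x)\le C\big(W(c\varepsilon)+\log\langle x\rangle\big).\tag{5.1}$$
*If $g>\gamma$ and $1/\kappa:=1/g+1-1/\alpha>0$, then*
$$V(x)\le C\big(\Phi(x)+\langle x\rangle^\kappa\big),\qquad\text{and}\qquad V(x)\le C\langle x\rangle^g\Phi(x)\ \text{ if }\alpha<1.\tag{5.2}$$

*Proof.* Choose $z_0\in\Omega$ and $A\ge1$ with $z_1:=-L(A)\mu-z_0\in K+\mu$. For $\alpha\ge1$, take $A=1$ and $z_0=-\mu$. For $\alpha<1$, take any $z_0\in\Omega$ and $A$ large.

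Let $\psi\ge c$ on $B(z_0,2\delta)$. For $z\in B(z_0,\delta)$, induction gives $\psi^{*m}\ge e^{-Cm}$ on $B(mz,\delta)$. Hence $\psi^{*(n-1)}\ge e^{-Cn}$ on $B(nz_0,R_0)$ for $n\ge n_1$.

Let $r=n^{-1/\alpha}$, and suppose that $y=x+L(Ar)\mu$ satisfies $B(y,h)\subset K$, where $0\le h\le|y|$. By stability and (4.1),
$$\psi(x)=r^{-d}\psi^{*n}\Big(\frac{x+L(r)\mu}r\Big)=r^{-d}\psi^{*n}(x'+nz_0)\ge e^{-Cn}\,\mathbf P\{|Z-x'|\le R_0\},$$
where $x'=y/r+nz_1$. Since $B(x',h/r+\omega n)\subset K$, Lemma 5.1 yields
$$V(x)\le C\Big(n+\log\langle x\rangle+W\Big(c\,\frac{h+r^{1-\alpha}}{|y|+r^{1-\alpha}}\Big)\Big).\tag{5.3}$$
A fixed large $n$ and $h=\min\{\varepsilon|x|,|y|\}$ give (5.1).

The choice $h=0$ is allowed whenever $n\ge C\Phi(x)$, so $\{\Phi<\infty\}\subset\Omega$. For $\alpha<1$, the vector $Z+L(0)\mu$ is the sum of all the jumps and lies in $K$. This gives the reverse inclusion.

Finally, insert $W(\varepsilon)\le C\varepsilon^{-g}$ and $|y|\le|x|+CL(r)$ in (5.3). We obtain
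$$V(x)\le C\big(n+\log\langle x\rangle+(\langle x\rangle n^{1/\alpha-1})^g\big),\qquad n\ge C\Phi(x).$$
Taking $n$ of order $\Phi(x)+\langle x\rangle^\kappa$, or of order $\Phi(x)$, proves (5.2). ∎

**Lemma 5.3.** *Let $u\notin K^\circ$ be a unit vector, $T=\log(e/\tau(u))$ and $r=T^{-1/\alpha}$. Then $V(x)\ge cT$ whenever $u\cdot(x+L(r)\mu)\ge Cr^{1-\alpha}$.*

*Proof.* By subadditivity of $t^{\alpha/2}$ and Cauchy's inequality,
$$\mathbf P\{u\cdot J_r>r\}\le\int_{|y|>r}(u\cdot y/r)_+^{\alpha/2}\,\nu(dy)\le CT\sqrt{\tau(u)}.$$
With (4.2), this gives $\mathbf P\{u\cdot(Z+L(r)\mu)>C'r^{1-\alpha}\}\le Ce^{-T/4}$. For the points $x$ in question, this halfspace contains $B(x,cr)$. If $V(x)\le T$, then (4.4) implies $cr^de^{-V(x)}\le Ce^{-T/4}$. Since also $V\ge2$, the claim follows. ∎

Fix a ball $B_0$ centred at the origin with $2B_0\subset\Omega$. Then $K+B_0\subset\Omega$. We shall work with a local form of property (b):
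$$\Psi(x):=\int_{x+B_0}|\rho|^2\,dy\le C\langle x\rangle^\lambda\quad(x\in K),\qquad\text{for some }0<\lambda<\alpha.\tag{5.4}$$

**Proposition 5.4.** *Condition (5.4) implies $\gamma<\gamma_\alpha$ if $\alpha\ge1$, and $\gamma<\alpha/2$ if $\alpha<1$.*

*Proof.* We may assume $\gamma>0$. Let $0<g<\gamma$ and fix a large $A$. The sequence $W(\varepsilon)\varepsilon^g$, $\varepsilon=A^{-j}$, is unbounded. Its record values provide arbitrarily small $\varepsilon$ with
$$T:=W(\varepsilon)\ge\varepsilon^{-g},\qquad W(A\varepsilon)\le A^{-g}T.$$
Choose unit vectors $u$ and $v\in K$ with $\log(e/\tau(u))=T$ and $u\cdot v\ge\varepsilon$. Put
$$\vartheta=(1-1/\alpha)_+,\qquad\ell=T^\vartheta\log^2T,\qquad x=\ell v/\varepsilon,\qquad h=C_1A\ell.$$
For small $\varepsilon$, Lemma 5.3 gives $V\ge cT$ on $x+B_0$. Each point of $x+h\mu+B_0$ has norm at most $2\ell/\varepsilon$ and is the centre of a ball of radius $\omega h/2$ in $K$. For a suitable $C_1$, (5.1) gives $V\le CA^{-g}T+O(\log T)$ at these points. This is at most $cT/2$ if $A$ is large.

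Integrate $\mu\cdot\rho$ along the segments joining the two balls. We find $t\in[0,h]$ with $\Psi(x+t\mu)\ge c(T/h)^2$. By (5.4), $(T/\ell)^2\le C(\ell T^{1/g})^\lambda$. Let $T\to\infty$ and then $g\uparrow\gamma$ to get $2(1-\vartheta)\le\lambda(\vartheta+1/\gamma)$. Therefore $1/\gamma>2(1-\vartheta)/\alpha-\vartheta$, which is the assertion. ∎

## 6. Consequences of finite relative Fisher information

Since $\rho$ may be unbounded, it is not evident that $I(Y\|Z)<\infty$ controls the two scores separately. We obtain such control from (4.5).

**Lemma 6.1.** *Suppose that $V\le C(\Phi+\langle x\rangle^\kappa)$. Let $I(Y\|Z)<\infty$ and $\mathbf E|Y|^{\kappa b}<\infty$, where $0<b\le2/\alpha$. Then $\mathbf EV(Y)^b<\infty$, and the characteristic function of $Y$ is $O(|t|^{-\varepsilon})$ for some $\varepsilon>0$.*

*Proof.* Let $p$ be the density of $Y$, and put $\xi=|\nabla p/p-\rho|$. For a large fixed $A$ and $T\ge T_0(A)$, set
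$$r=AT^{-1/\alpha},\qquad\ell=\tfrac12L(\tfrac12)\,r^{1-\alpha},\qquad S_T=\{T/2\le V\le4T\}.$$
At a point of $S_T$, either $\langle x\rangle^\kappa\ge cT$, or $\Phi(x)\ge cT\ge(r/2)^{-\alpha}$. In the second case $D(x)\ge L(r)+2\ell$, by (4.1).

By Proposition 4.1, $|\nabla V|/T\le C/\ell$ on $S_T$. Hence there is a cutoff $0\le\chi\le1$, with Lipschitz constant $C/\ell$, such that

- $\chi=1$ on $\{T\le V<2T,\ D\ge L(r)+2\ell\}$;
- $\chi=0$ outside the compact set $S_T\cap\{D\ge L(r)+\ell\}$.

Let $u(x)$ be the point of $U$ nearest to $x/(\eta\ell)$. It maximizes $u\cdot x-\eta\ell|u|^2/2$ over $U$. For a small fixed $\eta$, it therefore satisfies $u(x)\cdot x\ge D(x)-\ell/2$, and its Lipschitz constant is at most $C/\ell$.

Use (4.5) with $u=u(x)$, multiply by $\chi p/\psi$ and integrate. With $F=\chi up/\psi\in W^{1,1}$, this gives
$$\frac\ell2\int\chi p\,dx\le\int_{|y|\le r}\int y\cdot\big(F(x+y)-F(x)\big)\psi(x)\,dx\,\nu(dy)\le Cr^{2-\alpha}\int_{S_T}(\ell^{-1}+\xi)\,p\,dx.$$
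The last step uses $\psi(x-z)\le C\psi(x)$ for $x\in S_T$ and $|z|\le r$, which follows from (4.3). Evaluating $V$ and $\xi$ at $Y$, we conclude that
$$\mathbf P\{T\le V<2T,\ \langle Y\rangle^\kappa<cT\}\le C\,\mathbf E\,(V^{-1}+V^{-1/\alpha}\xi)\,1_{\{Y\in S_T\}}.$$
Multiply by $\min\{T,N\}^b$ and sum over dyadic $T\ge T_0$. For $V_N=\min\{V,N\}$, we get
$$\mathbf EV_N^b\le C+C\,\mathbf E\langle Y\rangle^{\kappa b}+C\,\mathbf E\,V_N^b(V^{-1}+V^{-1/\alpha}\xi).$$
Since $V_N^bV^{-1/\alpha}\le V_N^{b/2}$, the last term is at most $\frac12\mathbf EV_N^b+C(1+\mathbf E\xi^2)$. Letting $N\to\infty$ proves the first claim.

For the second, take instead $\chi=\min\{1,(2-V/T)_+\}$. Then $\int|\nabla(\chi p)|\le CT^{1/\alpha}$, so $|\mathbf Ee^{it\cdot Y}|\le CT^{-b}+CT^{1/\alpha}/|t|$. Choose $T=|t|^{\alpha/2}$. ∎

## 7. Convergence for $1\le\alpha<2$

**Proposition 7.1.** *Let $1\le\alpha<2$ and $\gamma<\gamma_\alpha$. Then* (b) *holds. If $Z_n\Rightarrow Z$, then (1.1) implies (1.4)–(1.5), and these conditions imply $I(Z_n\|Z)\to0$.*

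*Proof.* Take $\gamma<g<\gamma_\alpha$ in Proposition 5.2. The inequality $g<\gamma_\alpha$ says exactly that $\lambda:=2\kappa/\alpha<\alpha$. By Proposition 4.1,
$$|\rho(x)|^2\le C\big(\Phi(x)^{2/\alpha}+\langle x\rangle^\lambda\big).\tag{7.1}$$
For $x\in K$, we have $\Phi(Z+x)\le\Phi(Z)\le CV(Z)$. Lemma 6.1 with $Y=Z$ gives $\mathbf EV(Z)^{2/\alpha}<\infty$. Since $I(Z+x\|Z)=\mathbf E|\rho(Z)-\rho(Z+x)|^2$, property (b) follows.

Suppose that $I(Z_{n_0}\|Z)<\infty$. Lemma 6.1 and Proposition 4.2 give (1.4) and $\mathbf E\Phi(Z_{n_0})^{2/\alpha}<\infty$. By Fubini's theorem, $\mathbf E\Phi(X_1/b_{n_0}+x)^{2/\alpha}<\infty$ for some $x$. As $D$ is Lipschitz, this yields (1.5).

Now assume (1.4)–(1.5). The variables $\langle Z_n\rangle^\lambda$ are uniformly integrable. By (3.2) and (7.1), it suffices to prove the same for $\Phi(Z_n)^{2/\alpha}$, for large $n$.

Let $Z_n'$ be obtained from $Z_n$ by deleting the summands with $|X_i|>b_n$. Its variance is bounded, and $Z_n'=Z_n$ with probability bounded away from zero. By tightness of $Z_n$, the means $\mathbf EZ_n'$ are bounded. The normalized summands of $Z_n'$ have norm at most $1$, so $\mathbf Ee^{t|Z_n'|}$ is bounded for every $t$. Moreover,
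$$D(Z_n)\le C|Z_n'|+R_n,\qquad R_n=\frac1{b_n}\sum_{i\le n}D(X_i)1_{\{|X_i|>b_n\}}.$$

Let $\alpha>1$ and $m=2/(\alpha-1)>2$. The number $N_n$ of deleted summands has bounded moments of all orders, so
$$\mathbf ER_n^m\le nb_n^{-m}\,\mathbf ED(X_1)^m\;\mathbf E(1+N_n)^{m-1}\to0.$$
If $\alpha=1$, then for every $t>0$ the quantity
$$\log\mathbf Ee^{tR_n}\le ne^t\,\mathbf P\{|X_1|>b_n\}+n\,\mathbf Ee^{tD(X_1)/b_n}1_{\{D(X_1)>b_n\}}$$
is bounded for large $n$, by (1.5). In both cases the required uniform integrability follows. ∎

## 8. Convergence for $0<\alpha<1$

In this section $\alpha<1$ and $\gamma<g<\alpha/2$. We translate $Z$ by $L(0)\mu$. Then $\Omega$ is the interior of $K$, and (5.4) refers to $x\in K+L(0)\mu$. For any $r>0$, we have $Z=Y_r+J_r$, where $Y_r$ is the sum of the jumps of length at most $r$, and
$$\mathbf Ee^{t|Y_r|/r}\le\exp(C_tr^{-\alpha})\qquad(t>0).\tag{8.1}$$
Put $h(x)=\min\{1,\operatorname{dist}(x,\mathbf R^d\setminus K)\}$ and $\beta=\alpha/(1-\alpha)$. The bounds (5.2) become
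$$V\le C(h^{-\beta}+\langle x\rangle^\kappa),\qquad V\le C\langle x\rangle^gh^{-\beta}.\tag{8.2}$$

Our aim is the integral estimate
$$\int_{Q_z\cap\Omega}|\rho|^2h^N\,dx\le C\langle z\rangle^\lambda\qquad\text{for some }N\text{ and some }0<\lambda<\alpha.\tag{8.3}$$
If $K=\mathbf R^d$, then $g$ may be arbitrarily small, and (8.3) follows from Proposition 4.1. In the three lemmas below we therefore assume $K\ne\mathbf R^d$, so that $|\mu|\ge\omega$. The first is a local version of Proposition 4.1.

**Lemma 8.1.** *Let $x\in\Omega$, $0<r\le1$ and $T=r^{-\alpha}$. If $V(x)-V(x')\le T+|x-x'|/r$ for all $x'$, then $|\rho(x)|<C_*/r$, where $C_*$ depends only on the law of $Z$.*

*Proof.* Let $q_t$ be the density of $t^{1/\alpha}Y_{t^{-1/\alpha}}$. These densities form a convolution semigroup. For $R\ge1$, the vectors $Y_R$ have bounded moments of order $\alpha/2$, and their characteristic functions are bounded by $Ce^{-c|\cdot|^\alpha}$. By Proposition 2.2, $\int|\nabla q_t|\le Ct^{-1/\alpha}$ for $t\le1$. Also $\max q_t\le C$ for $t\ge1/2$.

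With $k=\lceil4T\rceil$, Proposition 2.1 gives $I_k(q_{T/2})^{1/k}\le C$. Write $q_T=q_{T/2}*q_{T/2}$. Hölder's inequality and (8.1) yield, respectively,
$$|\nabla q_T|\le Cq_T^{1-1/k},\qquad q_T(w)\le e^{CT-4|w|}.$$
Put $w=(x-J_r)/r$, so that $\psi(x)=r^{-d}\,\mathbf Eq_T(w)$. By Hölder's inequality again,
$$|\rho(x)|\le\frac Cr\Big(\frac{\mathbf E\,q_T(w)^{1/2}}{\mathbf E\,q_T(w)}\Big)^{2/k}.$$
The hypothesis implies
$$\mathbf Ee^{-2|w|}\;\mathbf Ee^{-2|Y_r|/r}\le\mathbf Ee^{-2|x-Z|/r}\le Ce^Tr^d\psi(x),$$
while $\mathbf Ee^{-2|Y_r|/r}\ge e^{-CT}$ by (8.1) and Jensen's inequality. The ratio in parentheses is thus at most $e^{CT}$. ∎

**Lemma 8.2.** *Let $x\in\Omega$, $a\ge2$, $\ell>0$, $|z|\le1$ and $|z-\ell\mu|\le\omega\ell/2$. Then*
$$V(ax)\le V(x)+C\log(aV(x)),\qquad V(x+z)\le V(ax)+C\log V(ax)+C\ell^{-\beta}.$$

*Proof.* Let $\nu_r$ be the restriction of $\nu$ to $\{|y|>r\}$. We first show that, for Borel sets $B$,
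$$\nu_r^{*n}(B)\le(a(n+1))^{3d}\,\nu_r^{*n}(aB).\tag{8.4}$$
Given $y_1,\dots,y_n$ with sum $S$, choose a representation $S=\sum c_iy_i$, $c_i\ge0$, with minimal $\sum c_i$, and among these one with minimal support $J$. Then $c_i\le n$, and the vectors $y_i$, $i\in J$, are linearly independent.

Replace each of them by $(1+(a-1)c_i)y_i$. The sum becomes $aS$. When $J$, the directions and the other vectors are fixed, the lengths are transformed by $t_i\mapsto at_i+\text{const}$. This map is injective with Jacobian at least $1$, and it multiplies each length by a factor in $[1,a(n+1)]$. There are at most $(n+1)^d$ sets $J$, so (8.4) follows from (1.2).

Put $H=aV(x)\ge4$, $r=H^{-m}$ and $\delta=Cr^{1-\alpha}$, where $m$ is a large constant. Outside an event of probability $2\exp(-r^{-\alpha})$, we have $|Y_r|\le\delta$ and there are at most $Cr^{-\alpha}$ jumps in $J_r$. For large $m$, this probability is less than half of the lower bound $c\delta^d\psi(x)$ in (4.4). Applying (8.4) to $B=B(x,2\delta)$ and adding $Y_r$ back, we get
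$$\mathbf P\{|Z-ax|\le3a\delta\}\ge H^{-Cm}\psi(x),$$
with $C$ independent of $m$. Hence $V(x')\le V(x)+Cm\log H$ for some $x'\in B(ax,3a\delta)$. For large $m$, we have $3a\delta\le cV(x')^{-1/\alpha}$, and (4.3) gives the first inequality.

For the second, write $Z=Z'/a+a'Z''$ with independent copies of $Z$ and $a'=(1-a^{-\alpha})^{1/\alpha}\in[c,1]$. By (8.2), the density of $a'Z''$ is at least $\exp(-C\ell^{-\beta})$ on $B(z,\omega\ell/4)$. Apply (4.4) to $Z'$ at the point $ax$, with $\delta=c\min\{\ell,V(ax)^{-1/\alpha}\}$. ∎

**Lemma 8.3.** *If (5.4) holds, or if $\gamma<\gamma_\alpha$, then (8.3) holds.*

*Proof.* Fix $x_0\in\Omega$, and put
$$h=h(x_0),\qquad B=B(x_0,h/4),\qquad B'=B(x_0,h/2),\qquad a=(2+2L(0)|\mu|)/h.$$
Let $\tilde V(x)=V(ax)$. By (8.2) and Lemma 8.2, $H=C\langle x_0\rangle^gh^{-1-\beta}$ bounds $a$, and bounds $V$ and $\tilde V$ on $B'$.

Choose a large constant $A_1$, and then a much larger constant $A$. Let $r\le h/(AH)$ and $T=r^{-\alpha}$. By Lemma 8.2,
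$$\max\{V,\tilde V\}(y+z)\le\min\{V,\tilde V\}(y)+T/4\tag{8.5}$$
whenever $y,y+z\in B'$ and $|z-\ell\mu|\le\omega\ell/2$ for some $\ell\ge A_1rT$. Indeed, $\ell^{-\beta}\le A_1^{-\beta}T$, and the logarithmic terms are $O(\log H)$ while $T\ge(AH)^\alpha$.

Let $E_r=\{x\in B:|\rho(x)|\ge C_*/r\}$. For $x\in E_r$, Lemma 8.1 provides $x'$ with
$$H\ge V(x)-V(x')>T+|x-x'|/r.$$
Put $\ell=\ell(x)=A_1rT+4|x-x'|/\omega$. Since $\ell\le CrH\le Ch/A$, all points used below lie in $B'$. For $|w|\le\omega\ell/4$, apply (8.5) with $y=x'$ and with $y=x-\ell\mu+w$. This gives
$$\max\{V,\tilde V\}(x+\ell\mu+w)\le V(x)-\frac T4-\frac{c\ell}r,\qquad\tilde V(x-\ell\mu+w)\ge V(x)-\frac T4.\tag{8.6}$$

*Assume (5.4).* By (8.6), $\tilde V$ drops by $c\ell/r$ between two balls of radius $\omega\ell/4$ inside $B(x,C\ell)$. By the $L^1$ Poincaré inequality, the mean of $|\nabla\tilde V|$ over the latter ball is at least $c/r$. Taking $r=C_*/|\rho(x)|$ when this is allowed, we obtain on $B$
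$$|\rho|\le CH/h+C\,\mathcal M(|\nabla\tilde V|1_{B'}),$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. The ball $aB'$ has constant radius and lies in $K+L(0)\mu$, so (5.4) applies to it. Since $\mathcal M$ is bounded on $L^2$, after replacing $\lambda$ by $\max\{\lambda,2g\}<\alpha$ we get
$$\int_B|\rho|^2\,dx\le C\langle x_0\rangle^\lambda h^{-C}.\tag{8.7}$$

*Assume $\gamma<g<\gamma_\alpha$.* On a line directed by $\mu$, let $x_1$ be the first point of $E_r$, and let $x_{i+1}$ be the first point of $E_r$ at or after $x_i+2\ell(x_i)\mu$. By (8.5) and (8.6), $V(x_{i+1})\le V(x_i)-c\ell(x_i)/r$. Using (8.6) also at the last point, we find $\sum\ell(x_i)\le CrH$. Thus $E_r$ has Lebesgue measure at most $CrH$.

Since $|\rho|\le CH^{1/\alpha}$ on $B$, integration over the levels gives
$$\int_B|\rho|^2\,dx\le C(H/h)^2+CH^{1+1/\alpha}.$$
This is (8.7) with $\lambda=g(1+1/\alpha)<\alpha$.

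In either case, cover $Q_z\cap\{2^{-j-1}<h\le2^{-j}\}$ by $C2^{jd}$ balls of the form $B$, and sum (8.7) over $j$. ∎

**Proposition 8.4.** *Let $\alpha<1$, and assume (5.4) or $\gamma<\gamma_\alpha$. Then all conclusions of Proposition 7.1 hold.*

*Proof.* In both cases $\gamma<\alpha/2$, by Proposition 5.4 or by (1.3). So (8.2) and (8.3) are available. Lemma 6.1 with a small $b$ shows that (1.1) implies (1.4), and (1.5) is part of (1.1).

Assume (1.4)–(1.5). For large $n$, the density $p_n$ vanishes outside $K$ and is bounded in $C^k$. Taylor's formula gives $p_n\le C_kh^k$. Take $\lambda<\lambda'<\alpha$, let $\eta$ be given by Proposition 2.2 for the exponent $\lambda'$ and some $\delta\in(\lambda',\alpha)$, and let $k\eta\ge N+1$. Then
$$\int_\Omega|\rho|^2\,\frac{\langle x\rangle^{\lambda'-\lambda}}{h}\,p_n\,dx\le C\sum_z\langle z\rangle^{\lambda'}\sup_{Q_z}p_n^{1-\eta}\le C.$$
The weight $\langle x\rangle^{\lambda'-\lambda}/h$ tends to infinity outside compact subsets of $\Omega$, so (3.2) follows.

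For $x\in K$, the density $\psi(\cdot-x)$ is also at most $C_kh^k$. The same estimate without the weight gives $\mathbf E|\rho(Z+x)|^2\le C\langle x\rangle^\lambda$, and hence (b). ∎

**Example 8.5.** We construct a law with $\gamma=\gamma_\alpha$ for which (5.4) fails. Let $d=2$, and put
$$\varepsilon_j=2^{-2^j},\qquad\theta_j=(\cos\varepsilon_j,\sin\varepsilon_j),\qquad\sigma=\sum_{j\ge1}\exp(-\varepsilon_j^{-\gamma_\alpha/2})\,\delta_{\theta_j}.$$
If $\operatorname{dist}(u,K^\circ)\ge\varepsilon$, then $u\cdot\theta_j\ge\varepsilon/4$ either for $j=1$ or for the first $j$ with $\varepsilon_j\le\varepsilon/4$. Hence $W(\varepsilon)\le C\varepsilon^{-\gamma_\alpha}$. The vector $u_j=(\sin\varepsilon_j,-\cos\varepsilon_j)$ is at distance $\sin\varepsilon_j$ from $K^\circ$, and $\log(e/\tau(u_j))\sim T:=\varepsilon_j^{-\gamma_\alpha}$. So $\gamma=\gamma_\alpha$.

Let $\ell=T^{1-1/\alpha}$ and $C_1/\varepsilon_j\le R\le C_1/\varepsilon_j+1$. For a large fixed $A$ and large $j$, Lemma 5.3 with $u=u_j$ gives $V(R\theta_j-A\ell\mu)\ge cT$.

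For an upper bound on the other side, write $Z=2^{-1/\alpha}Z'+2^{-1/\alpha}Z''$, and put $r=c(A\ell)^{1/(1-\alpha)}$. Require the first summand to have one jump within $r^{1-\alpha}$ of $R\theta_j$, no other jump longer than $r$, and shorter jumps of total length at most $Cr^{1-\alpha}$. This event has probability at least $\exp(-C\sqrt T-CA^{-\beta}T)$. Applying (8.2) to the second summand on $B(A\ell\mu,\omega A\ell/2)$, we get
$$V(R\theta_j+A\ell\mu)\le C\sqrt T+CA^{-\beta}T\le cT/2.$$
The segments between these pairs of points fill a parallelogram of bounded diameter. It lies in $K+L(0)\mu$ if $C_1$ is large. The integral of $|\rho|^2$ over it is at least $cT^2/\ell=c\,\varepsilon_j^{-\alpha}\ge cR^\alpha$, which contradicts (5.4).

## 9. Rare large summands. Proofs of Theorems 1.1 and 1.3

We return to the normalization of Section 4, and use the classical description of domains of attraction [11]. If $n\mathbf P\{X_1/b_n\in\cdot\,\}\to\nu$ weakly outside every ball centred at the origin, then $Z_n\Rightarrow Z$ for suitable $a_n$. For $\alpha<1$, one may take $a_n=L(0)\mu$.

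**Lemma 9.1.** *If (5.4) fails, there are sums $Z_n\Rightarrow Z$ with $I(Z_n\|Z)<\infty$ for all $n$ and $\limsup I(Z_n\|Z)=\infty$.*

*Proof.* The function $\Psi$ is locally bounded on $K$. Hence, for integers $k>6/\alpha$, there are $y_k\in K$ with
$$t_k:=|y_k|\ge k^k,\qquad\Psi(y_k)\ge t_k^{\alpha-1/k}.$$
Choose a non-increasing function $\eta:[1,\infty)\to(0,1]$ tending to zero so slowly that $\eta(t)\ge t^{-1/2}$ and $W(\eta(t)^2)\le C\log(2+t)$.

*The summands.* Let $R\ge1$ have the continuous tail $G(t)=\mathbf P\{R>t\}$ determined by $G(1)=1$ and
$$-\frac{tG'(t)}{G(t)}=\begin{cases}\alpha-3/k,&s_k<t<s_kt_k,\\ \alpha,&\text{elsewhere.}\end{cases}$$
The numbers $s_k>1$ are chosen successively so that $s_{k+1}\ge4s_kt_k$, $\eta(s_k)t_k\le1/k$, and $n_k=\nu\{|y|>1\}/G(s_k)$ is an integer. The function $G$ is regularly varying of index $-\alpha$. For large $n$, define $b_n$ by $nG(b_n)=\nu\{|y|>1\}$, so that $b_{n_k}=s_k$.

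The events $E_k=\{s_kt_k\le R\le(1+1/k)s_kt_k\}$ satisfy
$$\mathbf P(E_k)\asymp G(s_kt_k)/k,\qquad n_k\mathbf P(E_k)\asymp t_k^{-\alpha+3/k}/k\to0.\tag{9.1}$$
Let $\Theta$ have law proportional to $\sigma$, and let $\zeta$ be a bounded $K$-valued vector with $I(\zeta)<\infty$, with $R,\Theta,\zeta$ independent. Put $\xi=s_ky_k$ on $E_k$, and $\xi=R\Theta$ outside these events. Define
$$X_1=\xi+\eta(R)R\,\mu+\zeta.$$
The numbers $G(s_kt_k)$ decrease geometrically, so $\{R>t\}\cap\bigcup E_k$ has probability $o(G(t))$. Also $|X_1-\xi|=o(R)$ as $R\to\infty$. Thus $Z_n\Rightarrow Z$, with $a_n$ as above.

*Finiteness.* Fix $n$, and let $R^*$ be the largest of the $n$ values of $R$. When $R^*$ stays bounded, $Z_n$ stays in a compact subset of $\Omega$. When $R^*$ is large, $|Z_n|\le C_nR^*$ and $B(Z_n,c_n\eta(R^*)R^*)\subset K$. By (5.1), $V(Z_n)\le C_n\log(2+R^*)$, and Proposition 4.1 gives $\mathbf E|\rho(Z_n)|^2<\infty$. Adding an independent vector does not increase Fisher information, so $I(Z_n)<\infty$. Hence $I(Z_n\|Z)<\infty$.

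*Divergence.* Let $n=n_k$. By Proposition 3.1, the densities of $Z_n$ with one or two summands deleted converge uniformly to $\psi$. Restrict the law of $Z_n-X_n/b_n$ to the event that $E_k$ occurs for none of its summands. The resulting density is at least $\psi-o(1)-Cn\mathbf P(E_k)$, and hence at least $c$ on $2B_0$.

If $E_k$ occurs for $X_n$, then $X_n/b_n=y_k+o(1)$ uniformly. Sum over the $n$ disjoint events on which $E_k$ occurs for exactly one summand. By (9.1),
$$\mathbf E|\rho(Z_n)|^2\ge c\,n\,\mathbf P(E_k)\,\Psi(y_k)\ge c\,t_k^{2/k}/k\ge ck.$$
Since $I(Z_n)$ is bounded by Theorem 1.4, $I(Z_{n_k}\|Z)\to\infty$. ∎

*Proof of Theorem 1.3.* Property (a) implies (5.4) by Lemma 9.1. Property (b) also implies (5.4), because $\psi\ge c$ on $B_0$ and so
$$c\,\Psi(x)\le\mathbf E|\rho(Z+x)|^2\le2I(Z+x\|Z)+2I(Z).$$
Conversely, (5.4) implies (a) and (b), by Propositions 5.4, 7.1 and 8.4. The assertions about $\gamma$ follow from the same three propositions and Example 8.5. The last assertion is Lemma 9.1. ∎

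*Proofs of Theorem 1.1 and Corollary 1.5.* If $I(Z_n\|Z)\to0$, then this distance is finite for all large $n$, which gives (1.1). For the converse, the normal case was treated in Section 3. In the remaining cases of Theorem 1.1 we have $\gamma=0$, so Theorem 1.3 applies. Corollary 1.5 follows from the implications in Propositions 7.1 and 8.4. ∎
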